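\documentclass[12pt, letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newenvironment{definition}[1][Definition]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}
\newenvironment{remark}[1][Remark]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\Pr{{\mathbb P}}
\def\M{{\mathcal M}}
\def\eps{\varepsilon}
\def\supp{\operatorname{supp}}
\title{Endpoint Counterexamples for Every Lacunary Dilation Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle
\begin{abstract}
Let $\mu$ be a smooth positive density on a hypersurface in $\R^d$ whose Gaussian curvature is not identically zero, and let $\mu_k$ be its dilate by $A^k$, where $A$ is any expansive matrix. We prove that $\sup_k|\mu_k\ast f|$ is never of weak type $(1,1)$, and that almost everywhere convergence fails in every Orlicz class larger than $L(\log\log^*L)^{1/2}$, where $\log^*$ is the inverse of the tower function. For $A=2I$, and in particular for lacunary spherical means, it fails in every Orlicz class larger than $L\log\log^*L$.
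\end{abstract}

Fix $d\geq2$ and a real $d\times d$ matrix $A$ which is expansive, meaning that its eigenvalues lie outside the closed unit disc. Let $\mu\geq0$ be a smooth, compactly supported density on a smooth hypersurface $M\subset\R^d$, and suppose that $\mu$ is positive at some point where the Gaussian curvature of $M$ is nonzero. Write $\mu_k$ for the image of $\mu$ under $A^k$, and set
\begin{equation}
\M f(x)=\sup_{k\in\Z}|\mu_k\ast f(x)|.
\end{equation}
When $\hat\mu$ has power decay, the methods of \cite{DR} bound $\M$ on $L^p$ for all $p>1$. At $p=1$ there have been two kinds of substitute for a weak type inequality. The first uses Hardy spaces. Christ \cite{Ch} proved estimates from $H^1$ to $L^{1,\infty}$ for the sphere with $A=2I$ and for the parabola with parabolic dilations. After further work in the isotropic case (see \cite{SW}), LaVictoire \cite{La} obtained the estimate from $H^1_A$ to $L^{1,\infty}$ for every expansive $A$, provided that the curvature does not vanish to infinite order. The second kind uses Orlicz spaces. Seeger, Tao and Wright \cite{STW} proved a weak type $L\log\log L$ inequality for a wide class of these operators. For the sphere, Cladek and Krause \cite{CK} proved that for small $\alpha$,
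\begin{equation}\label{ck}
|\{\M\chi_E>\alpha\}|\leq C\alpha^{-1}\log\log\log(1/\alpha)\,|E|,
\end{equation}
together with a slightly weaker bound for general functions.

Counterexamples in $L^1$ are very recent. Zhou \cite{Zh} showed that Fourier decay alone does not imply a weak type bound, and Hu, Shi and Zhou \cite{HSZ} showed that the Hilbert transform along the parabola is not of weak type $(1,1)$. Lai and Liu \cite{LL} proved the same for the lacunary spherical maximal function. Their lower bounds are in terms of the number of radii. The examples come from a succession of limiting arguments, with no bound on their height, so they do not rule out any specified Orlicz class other than $L^1$. The argument also relies on the dilations being scalar.

We will treat every pair $(A,M)$ and give an explicit rate. Let $\log^*t$ be the number of times the logarithm must be applied to $t$ to reach a value at most 1, and put $\Lambda(t)=\log(e+\log^*t)$.

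\begin{theorem}\label{main}
Let $A$ and $\mu$ be as above. Let $\kappa=1$ if $A=qI$ for an integer $q\geq2$, and let $\kappa=\frac12$ otherwise.
\begin{enumerate}[i)]
\item There is $c>0$ such that for every sufficiently small $\alpha>0$, some bounded set $E$ of positive measure satisfies
\[
|\{\M\chi_E>\alpha\}|\geq c\,\alpha^{-1}\Lambda(1/\alpha)^\kappa\,|E|.
\]
\item Let $\Phi:[0,\infty)\to[0,\infty)$ be nondecreasing, with $\Phi(0)=0$ and $\displaystyle\liminf_{t\to\infty}\frac{\Phi(t)}{t\Lambda(t)^\kappa}=0$. Then there is a compactly supported $f\geq0$ in $L^1$ with $\int\Phi(f)<\infty$ and
\[
\limsup_{k\to-\infty}\mu_k\ast f(x)=\infty\quad\text{for almost every }x\in[0,1]^d.
\]
\end{enumerate}
\end{theorem}

Thus $H^1_A$ cannot be replaced by $L^1$ for any nonzero positive measure covered by \cite{La}. For spheres, the factor $\log\log\log$ in (\ref{ck}) cannot be replaced by anything of smaller order than $\log\log^*$. We have not been able to close the gap between these two bounds, and we make no claim that Theorem \ref{main} is sharp.

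The overall plan is due to Lai and Liu \cite{LL}. The scales are grouped into blocks, a small set of directions is made to serve every scale in a block, and the function is then concentrated further, by inserting small random copies of a fixed density, without disturbing those directions. We add two things. Lemma \ref{refine} performs the concentration at the cost of three exponentials; it is an effective counterpart of Proposition 2.4 of \cite{LL}, built from different blocks. Lemma \ref{select} lets the set of directions depend on the base point, and chooses it at random so that no algebraic relation between the dilates is needed.

We begin by putting the surfaces in a convenient form. Write $n=d-1$ and $x=(x',x_d)$. Fix an embedding $\gamma$ of a closed ball $B\subset\R^n$ into $M\setminus\{0\}$ such that $\mu$ dominates a multiple of the image of $d\theta$, and such that the normal line at $\gamma(\theta)$ defines an embedding of $B$ into projective space. Unless stated otherwise, implicit constants depend only on $\gamma$.

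Put $\gamma_j=A^j\gamma$, and let $a_j$ be the norm of the cofactor matrix of $A^j$. That matrix carries $\nu_0$ to $\nu_j$, where $\nu_j=\partial_1\gamma_j\wedge\dots\wedge\partial_n\gamma_j$. The values of $\nu_0$ on the concentric half of $B$ span $\R^d$, so $|\nu_j|\gtrsim a_j$ at some point there, while $|\nu_j|+|\nabla\nu_j|\lesssim a_j$ everywhere. Hence there is a cube $D_j$, of a size depending only on $\gamma$, such that one coordinate of $\nu_j$ has size $\approx a_j$ throughout the double $D_j^*\subset B$. We rescale $\theta$ so that $|D_j|=1$. In the case $A=qI$, which we call scalar, we take $\gamma$ to be a graph, with $\gamma'(\theta)$ a dilate and translate of $\theta$, and we take all the $D_j$ equal to one cube $D$.

We are free to replace $A$ by a power. So we may assume that the sets $\gamma_j(B)$, $j\geq1$, are at mutual distances greater than 10, and that
\begin{equation}\label{growth}
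C_1a_j\leq a_{j+1}\leq Ra_j,\qquad R:=\|A\|^n,
\end{equation}
where $C_1\geq4$ is a large constant depending only on $\gamma$.

\begin{definition}
Let $L$ be an integer, large in terms of $A$ and $\gamma$. Put $\beta=R^{-2L}$ in the scalar case and $\beta=R^{-dL^2}$ otherwise, and let
\[
K=\lfloor 1/(8\beta)\rfloor,\qquad \eps=\beta^3,\qquad X_0=2^{K^3}.
\]
Choose \emph{blocks} $J_1<\dots<J_K$ of $L$ positive integers each, so that each block lies in an interval of length $dL$, different blocks are at distance at least $K$, all elements are $\lesssim K^2$, and the large coordinate of $\nu_j$ is the same for all $j\in J:=\bigcup J_b$. (Apply the pigeonhole principle twice to $dK$ intervals of $dL$ integers. In the scalar case, let each block consist of consecutive integers.) We may assume that the large coordinate is the last one. For $j\in J_b$ put
\[
\delta_j=a_{\min J_b}/a_j\in[R^{-dL},1].
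\]
\end{definition}

\begin{definition}
For $j\in J$ and $\theta\in D_j^*$, let $p_j(\theta)\in\R^n$ be the slope of the surface at $\gamma_j(\theta)$, so that the tangent plane is the kernel of $\pi_p(y):=y_d-p\cdot y'$ with $p=p_j(\theta)$. Note that $|p_j|\lesssim1$. Let $\lambda_j$ be the image under $p_j$ of Lebesgue measure on $D_j^*$. For $G\subset\R^d\times\R^n$, let
\[
T_j^Gf(x)=\int_{D_j}\chi_G\big(x-\gamma_j(\theta),p_j(\theta)\big)\,f(x-\gamma_j(\theta))\,d\theta.
\]
We write $T_j^W$ when $G=\R^d\times W$, and $T_j$ when there is no restriction.
\end{definition}

On $D_j^*$ the maps $\gamma_j$ and $p_j$ are injective, and $\gamma_j'$ is a local diffeomorphism. They are obtained from fixed maps by linear or projective transformations of distortion $e^{O_A(K^2)}$. So the bi-Lipschitz constants of $\gamma_j$ and $p_j$ are $e^{O_A(K^2)}$, as are the first and second derivatives of $\gamma_j$, $p_j$, $p_j^{-1}$ and the local inverses of $\gamma_j'$. Any fixed power of such a bound is less than $X_0$. Taylor's theorem and the inverse function theorem now give the following, for $\theta,\tilde\theta\in D_j$ and $p=p_j(\theta)$.
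\begin{enumerate}[(a)]
\item If $z=\gamma_j(\theta)-\gamma_j(\tilde\theta)$, then $|\pi_p(z)|\leq X_0|z|^2$. The preimage in $D_j$ of a cube of side $r\leq1/X_0$ under $\gamma_j$ has measure $\lesssim r^n/a_j$.
\item If $|y|\leq1/X_0$, then $y+\gamma_j(\theta)=\gamma_j(\theta_0)+te_d$, where $\theta_0\in D_j^*$, $|\theta_0-\theta|\leq X_0|y|$ and $|t-\pi_p(y)|\leq X_0|y|^2$.
\item The density of $\lambda_j$ on $p_j(D_j^*)$ lies between $1/X_0$ and $X_0$. In a dyadic grid of side at most $1/X_0$, each cube which meets $p_j(D_j)$ lies in $p_j(D_j^*)$, and the density varies on it by a factor of at most 2. The cubes contained in $p_j(D_j)$ have total $\lambda_j$-measure at least $\frac9{10}$.
\end{enumerate}

\begin{definition}
Let $X\geq X_0$ be a power of 2. A probability density on $\R^d$ is \emph{$X$-simple} if it is an average of finitely many functions $|Q|^{-1}\chi_Q$, where the $Q$ are axis-parallel cubes of side at least $1/X$. A subset of $\R^d\times\R^n$ is \emph{$X$-simple} if it is a union of dyadic cubes of side $1/X$. We put $X^+=2^{2^{2^X}}$.
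\end{definition}

\section{Venetian Blind Construction}

Our aim in this section is to concentrate a density in the directions outside a given simple set, while leaving its averages over that set almost unchanged. Qualitative results of this kind for projections go back to Davies \cite{Da} and Falconer \cite{Fa}. We will obtain bounds by using the digit construction of Besicovitch sets (see Keich \cite{Ke}) twice, once in the space of slopes and once in $\R^d$.

For real numbers $g_1,\dots,g_N$, let $\Sigma(g)$ be the set of sums $\sum_k\sigma_k2^{-k}g_k$ with $\sigma\in\{0,1\}^N$.

\begin{lemma}\label{digits}
Let $N\geq2$ and $C_0\geq1$.
\begin{enumerate}[i)]
\item If $g_k=c(k-k_0)/N$ with $k_0\in[0,N/2]$, then the $r$-neighborhood of $\Sigma(g)$ has measure at most $2|c|/N+2^{N/2+1}r$.
\item If $0<g_1\leq\dots\leq g_N$, then $\Sigma(g)+[0,2^{-N}g_N]\supset[0,g_1]$.
\item Let $\varphi_\sigma(v)=\sum_k\sigma_k2^{-k}(v-k/N)$, and let
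\[
\Psi(v)=2^{-N}\,\#\{(\sigma,\tilde\sigma):\sigma\neq\tilde\sigma,\ |\varphi_\sigma(v)-\varphi_{\tilde\sigma}(v)|\leq C_02^{-N}\}.
\]
Then $\int_\R\Psi\lesssim N$ and $\int_{\R\setminus[-1,2]}\Psi\lesssim1$, with constants depending on $C_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $m=\lfloor k_0\rfloor$. There are $2^m$ choices of the first $m$ digits, and the remaining digits range over an interval of length at most $\sum_{k>m}2^{-k}|c|(k-m)/N\leq2^{1-m}|c|/N$.

For (ii), put $c_k=2^{-k}g_k$, so that $c_{k-1}\leq2c_k$. If a set contains $[0,2c_k]$, then its sum with $\{0,c_{k-1}\}$ contains $[0,2c_{k-1}]$. Start from $\{0,c_N\}+[0,c_N]$ and descend to $k=1$.

For (iii), suppose that $\sigma$ and $\tilde\sigma$ first differ in the $k$th digit. Then
\[
\varphi_\sigma(v)-\varphi_{\tilde\sigma}(v)=\pm m2^{-N}(v-k/N)+e,\qquad |e|\leq2^{1-k}/N,
\]
where $e$ is independent of $v$ and $m$ is an integer with $1\leq m\leq2^{N-k+1}$. The pair is counted for $v$ in an interval of length $2C_0/m$. There are at most $2^km$ pairs with given $k$ and $m$, since the two binary numbers lie on opposite sides of the midpoint of a dyadic interval of length $2^{1-k}$. So each $(k,m)$ contributes at most $2C_02^{k-N}$ to $\int\Psi$, and the first bound follows. If the pair is counted for some $v\notin[-1,2]$, then $|v-k/N|\geq1$, and so $m\leq2^{N-k+1}/N+C_0$. Summing over these $(k,m)$ gives the second bound.
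\end{proof}

The sums $\varphi_\sigma$ will let us concentrate a density for the slopes in a slab. The next lemma passes from slabs to cubes.

\begin{lemma}\label{slabs}
Let $S\geq4$ be an integer and $\tau=2^{3-S}$. There are $2^{S(n-1)}$ affine functions $v$ on $\R^n$, with $\partial_nv=\tau^{1-n}$ and all coefficients $\lesssim\tau^{1-n}$, such that
\begin{enumerate}[i)]
\item the slabs $\{0\leq v\leq\frac12\}$ cover $[0,\frac14]^n$;
\item for any $U\geq10$, the union of the slabs $\{-1\leq v\leq2\}$ meets $[-U,U]^n\setminus[-10,10]^n$ in a set of measure $\lesssim U^n/S$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in\R$ let $\Sigma_x=\Sigma(g)$, where $g_k=1+x(4k/S-1)$ for $1\leq k\leq S$. This is the set of values at $x$ of $2^S$ affine functions $\psi$. We take all the functions
\[
v(z)=\tau^{1-n}\Big(z_n-\sum_{l=1}^{n-1}\tau^{l-1}\psi_l(z_l)\Big),
\]
with each $\psi_l$ chosen among these. (If $n=1$, there is the single function $v(z)=z$.)

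If $0\leq x\leq\frac14$, then $g_k$ is nondecreasing and lies in $[\frac34,2]$, so $\Sigma_x+\tau[0,\frac14]\supset[0,\frac14]$ by Lemma \ref{digits}(ii). Iterating this inclusion proves (i).

If $|z_l|\leq1$ for all $l<n$, then $|\psi_l(z_l)|\leq4$, and $-1\leq v(z)\leq2$ forces $|z_n|\leq10$. So fix $z_1,\dots,z_{n-1}\in[-U,U]$ with $|z_l|>1$ for some $l$. For $x=z_l$ we have $g_k=4x(k-k_0)/S$ with $k_0=S(1-1/x)/4\in[0,S/2]$. The values of $z_n$ in the union of the slabs lie in $2^{S(l-1)}$ translates of $\tau^{l-1}$ times the $10U\tau$-neighborhood of $\Sigma_x$. By Lemma \ref{digits}(i) they have measure $\lesssim U/S$, and (ii) follows.
\end{proof}

We can now state the main lemma of this section. Put $c_0=\frac12 80^{-n}$.

\begin{lemma}\label{refine}
We are given an $X$-simple density $f$ supported in $B(0,2)$, an $X$-simple set $G$, and a number $1\leq\Gamma\leq X$. Then there are a random $X^+$-simple density $\tilde f$, supported within distance $\eps$ of $\supp f$, and random sets $F_j\subset\R^d$, such that for every $j\in J$,
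\begin{enumerate}[i)]
\item $\E\|T_j^G(\tilde f-f)\|_1\lesssim\eps$;
\item $\E\int(T_j\tilde f-T_jf-t\Gamma/a_j)_+\lesssim t^{-1}+\eps$ for all $t>0$;
\item $|F_j|\lesssim a_j/\Gamma$ and $\E\int_{F_j}T_j\tilde f\geq c_0\big(\frac9{10}-\|T_j^Gf\|_1\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The letters $Q$ and $\omega$ will denote dyadic cubes of side $1/X$ in $\R^d$ and $\R^n$ respectively. The $\omega$ range over a partition of a fixed cube $\Omega$ containing all the $p_j(D_j^*)$. Let $P_Q$ be the union of those $\omega$ with $Q\times\omega\subset G$.

\emph{The slabs.} Take $S=X^{n+3}$, and transfer the functions of Lemma \ref{slabs} to each $\omega$ by the homothety which maps $[-10,10]^n$ onto $\omega$. Let $\omega^\circ$ be the image of $[0,\frac14]^n$. List all the resulting functions as $v_1,\dots,v_I$, and let $\omega_i$ be the cube to which $v_i$ belongs. Both $I$ and the coefficients of the $v_i$ are at most $Y:=2^{X^{n+4}}$. Let
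\[
Z=\bigcup_i\{p\in\Omega\setminus\omega_i:-1\leq v_i(p)\leq2\}.
\]
Lemma \ref{slabs}(ii) with $U\approx X$ gives $|Z|\lesssim X^{-3}$, so $\lambda_j(Z)\lesssim\eps$ by (c). Integrating first in $p_n$, we also see that for any function $\phi\geq0$ on $\R$,
\begin{equation}\label{fubini}
\int_\Omega\phi(v_i(p))\,dp\lesssim\int\phi,\qquad \sum_{i:\,\omega_i=\omega}\int_\omega\phi(v_i(p))\,dp\lesssim|\omega|\int\phi.
\end{equation}

\emph{The building blocks.} Put $N=Y^2$ and $r_0=1/X$. For $i=1,\dots,I$, choose $\rho_i$ between $\frac124^{-N}r_{i-1}$ and $4^{-N}r_{i-1}$ so that
\[
m_i:=N/(\Gamma\rho_i)
\]
is an integer, and put $r_i=2^{-N}\rho_i$. Note that $1/r_I\leq16^{NI}X\leq X^+$.

Every affine function of $p$ equals $\pi_p(y)$ for a unique $y\in\R^d$. So for $\sigma\in\{0,1\}^N$ we can define $y_{i,\sigma}$ by
\[
\pi_p(y_{i,\sigma})=\rho_i\,\varphi_\sigma(v_i(p))\quad\text{for all }p.
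\]
Let $u_i$ be the average of the normalized characteristic functions of the cubes of side $r_i$ centered at these $2^N$ points. Let $u_i^0$ be defined in the same way from the points $kr_ie_d$, $0\leq k<2^N$. Both are supported in $B(0,CY\rho_i)$. For $W\subset p_j(D_j)$, we claim that
\begin{equation}\label{energy}
\|T_j^Wu_i\|_2^2\lesssim\frac1{a_j\rho_i}\Big(1+\int_W\Psi(v_i(p))\,d\lambda_j(p)\Big),\qquad \|T_j^Wu_i^0\|_2^2\lesssim\frac1{a_j\rho_i}.
\end{equation}
Indeed,
\[
\|T_j^Wu_i\|_2^2\leq\int_{p_j^{-1}(W)}\int u_i(y)\,T_ju_i(y+\gamma_j(\theta))\,dy\,d\theta.
\]
Suppose that $y$ lies in the cube indexed by $\sigma$. By (a), the cube indexed by $\tilde\sigma$ contributes $\lesssim2^{-N}r_i^{-d}r_i^n/a_j=1/(a_j\rho_i)$ to $T_ju_i(y+\gamma_j(\theta))$. Since $X_0(CY\rho_i)^2\leq r_i$, (a) also shows that it contributes nothing unless $|\pi_p(y_{i,\sigma}-y_{i,\tilde\sigma})|\leq C_0r_i$, where $p=p_j(\theta)$ and $C_0\lesssim1$. Summing over $\sigma$ and $\tilde\sigma$ gives the first estimate. For $u_i^0$, each cube interacts with only boundedly many others.

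\emph{The random density.} Put $u_{i,Q}=u_i^0$ if $\omega_i\subset P_Q$, and $u_{i,Q}=u_i$ otherwise. We define functions $f_{i,Q}\geq0$ with $\sum_Q\int f_{i,Q}=1$, starting from $f_{0,Q}=f\chi_Q$. At step $i$, draw $m_i$ independent pairs $(z,Q)$ with distribution $f_{i-1,Q}(z)\,dz$. Let $f_{i,Q}$ be the sum of $m_i^{-1}u_{i,Q}(\cdot-z)$ over the drawn pairs with label $Q$. Finally let $\tilde f=\sum_Qf_{I,Q}$.

This density is $X^+$-simple. Because the $\rho_i$ decrease so quickly, $\supp f_{I,Q}$ lies within distance $r_i$ of $\supp f_{i,Q}$ for each $i\geq0$; the case $i=0$ is the assertion about the support.

The functions $d_{i,Q}=f_{i,Q}-f_{i-1,Q}\ast u_{i,Q}$ are martingale differences in $i$. Put $d_Q=\sum_id_{i,Q}$. The total variations of the $f_{i-1,Q}$ have sum $\lesssim1/r_{i-1}$, so
\begin{equation}\label{smooth}
\sum_Q\|f_{I,Q}-f_{0,Q}-d_Q\|_1\lesssim\sum_iY\rho_i/r_{i-1}\lesssim\eps.
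\end{equation}
In particular $\sum_Q\|d_Q\|_1\lesssim1$. Thus removing $Z$ from the sets of slopes in a sum $\sum_QT_j^{W_Q}d_Q$ changes that sum by $O(\eps)$ in $L^1$.

Let $W_Q\subset p_j(D_j)\setminus Z$ be fixed sets. We use orthogonality in $i$, the independence of the draws, and the identity $\E\int f_{i-1,Q}=\int_Qf$. With (\ref{energy}), these give
\begin{align*}
\E\Big\|\sum_QT_j^{W_Q}d_Q\Big\|_2^2&\leq\sum_Q\Big(\int_Qf\Big)\sum_i\frac{\|T_j^{W_Q}u_{i,Q}\|_2^2}{m_i}\\
&\lesssim\frac{\Gamma}{a_jN}\Big(I+\sup_Q\sum_{i:\,\omega_i\not\subset P_Q}\int_{W_Q}\Psi(v_i)\,d\lambda_j\Big).
\end{align*}
On $W_Q\setminus\omega_i$ we have $v_i\notin[-1,2]$. By Lemma \ref{digits}(iii), (\ref{fubini}) and (c), the integrals over the sets $W_Q\setminus\omega_i$ have sum $\lesssim X_0I$, and those over the sets $W_Q\cap\omega_i$ have sum $\lesssim N$. The latter vanish if $W_Q\subset P_Q$. Therefore
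\begin{equation}\label{variance}
\E\Big\|\sum_QT_j^{W_Q}d_Q\Big\|_2^2\lesssim\begin{cases}\Gamma/a_j&\text{always},\\ X^2/Y&\text{if }W_Q\subset P_Q\text{ for all }Q.\end{cases}
\end{equation}

\emph{Proof of (i) and (ii).} We have $T_j^Gf=\sum_QT_j^{P_Q}f_{0,Q}$. The $L^1$ distance from $T_j^G\tilde f$ to $\sum_QT_j^{P_Q}f_{I,Q}$ is at most $\sum_Q\int_{\R^d\setminus Q}f_{I,Q}$, and this has expectation $\lesssim\eps$ by (\ref{smooth}), since $\E d_Q=0$. So, up to an error of expected $L^1$ norm $O(\eps)$, the function $T_j^G(\tilde f-f)$ equals $\sum_QT_j^{P_Q\setminus Z}d_Q$. This sum is supported in a fixed set of measure $\lesssim X_0^d$, and (i) follows from the Cauchy--Schwarz inequality and the second case of (\ref{variance}).

Likewise, $T_j\tilde f-T_jf$ differs by $O(\eps)$ in $L^1$ from $e=\sum_QT_j^{\Omega\setminus Z}d_Q$. Since $(e-s)_+\leq e^2/s$ for $s>0$, the first case of (\ref{variance}) gives (ii).

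\emph{Proof of (iii).} Let $\Theta_i$ be the set of $\theta\in D_j$ with $p_j(\theta)\in\omega_i^\circ$ and $0\leq v_i(p_j(\theta))\leq\frac12$, and let
\[
U_i=\{y+\gamma_j(\theta):\operatorname{dist}(y,\supp u_i)\leq r_i,\ \theta\in\Theta_i\}.
\]
By (b), each point of $U_i$ has the form $\gamma_j(\theta_0)+te_d$ with $\theta_0$ within $CX_0Y\rho_i$ of $\Theta_i$. In particular $p_j(\theta_0)$ lies in $\omega_i\cap\{-1\leq v_i\leq2\}$. For a given $\theta_0$, fix one $\theta_1\in\Theta_i$ within that distance. Since $(X_0Y\rho_i)^2\leq r_i$, every admissible $t$ lies within $Cr_i$ of one of the numbers $\rho_i\varphi_\sigma(v_i(p_j(\theta_1)))$. By Lemma \ref{digits}(i), such $t$ form a set of measure $\lesssim\rho_i/N$. The map $(\theta_0,t)\mapsto\gamma_j(\theta_0)+te_d$ has Jacobian $\approx a_j$, and hence
\[
m_i|U_i|\lesssim\frac{a_j}\Gamma\,\lambda_j\big(\omega_i\cap\{-1\leq v_i\leq2\}\big).
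\]
Let $F_j$ be the union of the sets $z+U_i$, over all $i$ and all points $z$ drawn at step $i$. Only those $i$ for which $\omega_i$ meets $p_j(D_j)$ contribute, so (\ref{fubini}) and (c) give $|F_j|\lesssim a_j/\Gamma$.

Let $V_Q$ be the union of the $\omega^\circ$ with $\omega\not\subset P_Q$. If $\theta\in D_j$ and $p_j(\theta)\in V_Q$, then by Lemma \ref{slabs}(i), $\theta\in\Theta_i$ for some $i$ with $u_{i,Q}=u_i$. As $\supp f_{I,Q}$ lies within $r_i$ of $\supp f_{i,Q}$, it follows that $T_j^{V_Q}f_{I,Q}$ vanishes off $F_j$. Using (c) once more,
\[
\E\int_{F_j}T_j\tilde f\geq\sum_Q\Big(\int_Qf\Big)|D_j\cap p_j^{-1}(V_Q)|\geq c_0\sum_Q\Big(\int_Qf\Big)\Big(\frac9{10}-|D_j\cap p_j^{-1}(P_Q)|\Big),
\]
which is the required bound.
\end{proof}

\section{Proof of Main Theorem}

Lemma \ref{refine} will produce averages of height about $\Gamma/a_j$ on sets of measure about $a_j/\Gamma$. These heights decrease geometrically through a block. The following lemma equalizes them, using only a proportion $\beta$ of the pairs $(y,p)$.

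\begin{lemma}\label{select}
There are sets $D_j'\subset D_j$ with $|D_j\setminus D_j'|\leq c_0/10$ for which the following holds, where $T_j'$ is defined like $T_j$ but with integration over $D_j'$. Given a block $J_b$ and an $X$-simple density $f$ supported in $B(0,2)$, there are a random $X^+$-simple set $G$ and random sets $H_j\subset\R^d$ such that
\begin{enumerate}[i)]
\item $\Pr((y,p)\in G)\leq2\beta$ for all $y\in\R^d$ and $p\in\bigcup_{i\in J}p_i(D_i)$;
\item $\Pr(x\in H_j)\geq2^{-n}\delta_j$ for all $x\in\R^d$ and $j\in J_b$;
\item $\E\int_{H_j}\big(\beta\delta_j^{-1}T_j'f-T_j^Gf\big)_+\lesssim\eps$ for all $j\in J_b$.
\end{enumerate}
\end{lemma}

We first deduce Theorem \ref{main}, and then prove this lemma in the two cases.

Let $f_0$ be the normalized characteristic function of a fixed cube in $B(0,1)$, and let $G_0=\emptyset$. Put $\Gamma_b=a_{\min J_b}/\beta$, so that $1\leq\Gamma_b\leq X_0$ and $\Gamma_{b+1}\geq4^K\Gamma_b$. For $b=1,\dots,K$, conditionally on all earlier choices, apply Lemma \ref{refine} to $f_{b-1}$, $G_{b-1}$ and $\Gamma_b$, and call the new density $f_b$. Then apply Lemma \ref{select} to $f_b$ and $J_b$, and let $G_b$ be the union of $G_{b-1}$ with the new set.

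Since $K\eps<1$, all the densities are supported in $B(0,2)$. We have passed from $X$ to $X^+$ a total of $2K$ times, starting from $X_0$. So for every outcome,
\begin{equation}\label{height}
\log^*\|f_K\|_\infty\leq7K.
\end{equation}
By condition (i) of each lemma, for all $b$ and all $j\in J$,
\begin{equation}\label{used}
\E\|T_j^{G_b}f_b\|_1\leq b(2\beta+C\eps)\leq\tfrac12.
\end{equation}

Now fix $b$ and $j\in J_b$, and put $h=\Gamma_b/a_j=\delta_j/\beta$. Since $h\geq R^L$, we have $T_jf_0\leq h$. Use Lemma \ref{refine}(ii) with parameter $K^2$ in the rounds before $b$, and with parameter $t$ in round $b$. As $\sum_{l<b}K^2\Gamma_l\leq\Gamma_b$, we get
\[
\E\int\big(T_jf_b-(t+2)h\big)_+\lesssim t^{-1}+K^{-1}+K\eps.
\]
Let $F_j$ be the set produced in round $b$, so that $|F_j|\lesssim1/h$. By Lemma \ref{refine}(iii) and (\ref{used}), for any $s>0$,
\[
\frac{3c_0}{10}\leq\E\int_{F_j}T_j'f_b\leq Cs+(t+2)h\,\E|\{T_j'f_b>sh\}|+C\big(t^{-1}+K^{-1}+K\eps\big).
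\]
Fix $s$ small and $t$ large, depending only on $\gamma$. For large $L$ we obtain $\E|\{T_j'f_b>sh\}|\gtrsim\beta/\delta_j$. Thus by Lemma \ref{select}(ii), the set
\[
W_j=H_j\cap\{\beta\delta_j^{-1}T_j'f_b>s\}
\]
satisfies $\E|W_j|\gtrsim\beta$.

Most of $W_j$ survives the later rounds. Since the sets $G_l$ increase,
\[
T_jf_K\geq T_j^{G_b}f_b-\sum_{l>b}\big|T_j^{G_{l-1}}(f_l-f_{l-1})\big|.
\]
By Lemma \ref{refine}(i), Lemma \ref{select}(iii) and Chebyshev's inequality, the part of $W_j$ on which $T_jf_K\leq s/2$ has expected measure $\lesssim K\eps\leq\beta^2$. Hence $\E|\{T_jf_K>s/2\}|\gtrsim\beta$ for each of the $KL$ indices $j\in J$. The functions $T_jf_K$ have disjoint supports, because the surfaces $\gamma_j(B)$ are far apart. So for some outcome, the probability density $f=f_K$ satisfies (\ref{height}) and
\begin{equation}\label{level}
\Big|\Big\{\max_{j\in J}T_jf>s/2\Big\}\Big|\gtrsim KL\beta\gtrsim L.
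\end{equation}

For the rest of this deduction, constants may also depend on $A$ and $\mu$. Fix $c_1>0$ such that $\mu_j\ast g\geq c_1T_jg$ for all $g\geq0$. Given a small $\alpha$, let $L$ be the largest integer for which $7K<\log^*(c_1s/4\alpha)$. Since $\log K\approx L^{1/\kappa}$, we have $L\gtrsim\Lambda(1/\alpha)^\kappa$. By (\ref{height}), the function $g=4\alpha f/(c_1s)$ takes values in $[0,1]$.

Let $E_m$ be a set which meets each dyadic cube $Q$ of side $2^{-m}$ in measure $\int_Qg$. Then $|E_m|\approx\alpha$, we may take the $E_m$ to lie in a fixed ball, and $\chi_{E_m}\to g$ weakly in $L^2$. The multiplier of $T_j$ tends to zero at infinity, by stationary phase after approximating $\chi_{D_j}$ by smooth functions. Hence $T_j\chi_{E_m}\to T_jg$ in $L^2$. By (\ref{level}), for large $m$,
\[
\Big|\Big\{\max_{j\in J}\mu_j\ast\chi_{E_m}>\alpha\Big\}\Big|\gtrsim L\gtrsim\alpha^{-1}\Lambda(1/\alpha)^\kappa|E_m|.
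\]
This proves part (i) of the theorem.

Part (ii) follows by the method of random translations, as in \cite{St}. Replacing $\Phi(t)$ by $\Phi(t)+t$, we may assume $\Phi(t)\geq t$. For each large $m$ choose $t_m\geq m^2$ with $\Phi(t_m)\leq4^{-m}t_m\Lambda(t_m)^\kappa$. Apply part (i) with $\alpha=m/t_m$, and put $g_m=t_m\chi_E$. Since $\Lambda(t_m/m)\approx\Lambda(t_m)$, a maximum of finitely many $\mu_k\ast g_m$ exceeds $m$ on a bounded set $V_m$ with $|V_m|\gtrsim2^m\int\Phi(g_m)$. After composing $g_m$ with a high power of $A$, we may assume that these $k$ are all less than $-m$, and that $V_m$ and $\supp g_m$ lie in $B(0,\frac12)$.

For each $m$, take $\lceil1/|V_m|\rceil$ translates of $g_m$ by independent uniform vectors in $[-1,2]^d$, and let $f$ be the supremum of all of them. Their supports have finite total measure, so the supremum is attained almost everywhere and $\int\Phi(f)\lesssim\sum2^{-m}$. Each $x\in[0,1]^d$ lies in one of the corresponding translates of $V_m$ with probability at least $1-\exp(-3^{-d})$, independently in $m$. By the Borel--Cantelli lemma and Fubini's theorem, almost every choice of the vectors gives the required $f$.

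\subsection{Proof of Lemma \ref{select} for scalar $A$}

Here we use the periodic selection of Lai and Liu (\cite{LL}, Lemma 2.3), with the restriction on $y$ built into $G$. We have $A=qI$ and $\beta=q^{-2nL}$. The block consists of the indices $j=j_0+i$ with $0\leq i<L$, and $\delta_j=q^{-ni}$. All the $p_j$ are the same map $p$. We take $D_j'=D$.

Let $\zeta=X^{-4}$, and let $\xi,\eta$ be independent and uniform in $[0,q^L]^n$. Let $G'$ be the set of pairs $(y,p(\theta))$, $\theta\in D^*$, such that
\[
y'/\zeta\in\xi+q^L\Z^n+[0,1]^n,\qquad \gamma_{j_0}'(\theta)/\zeta\in\eta+\Z^n+[0,q^{-L}]^n.
\]
Each such pair belongs to $G'$ with probability $\beta$. Let $G$ be the union of the dyadic cubes of side $1/X^+$ which meet $G'$. A point of $G$ with $\theta\in D$ satisfies the same two conditions with the cubes enlarged by a factor $2^{1/2n}$, and (i) follows. Let
\[
H_j=\{x:x'/\zeta\in\xi+q^i\eta+q^i\Z^n+[\tfrac12,1]^n\},
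\]
which contains any given point with probability $2^{-n}\delta_j$.

Fix $x\in H_j$. In terms of $z=\gamma_j'(\theta)/\zeta$, the condition $(x-\gamma_j(\theta),p(\theta))\in G'$ reads
\[
z\in\big(x'/\zeta-\xi-[0,1]^n+q^L\Z^n\big)\cap\big(q^i\eta+q^i\Z^n+[0,q^{i-L}]^n\big).
\]
This set has period $q^L$ in each coordinate. Since $x\in H_j$ and $q^{i-L}\leq\frac12$, it contains a cube of side $q^{i-L}$, so its density is at least $q^{n(i-2L)}=\beta/\delta_j$. As a function of $\theta\in\R^n$, its characteristic function $\chi$ has a period $\ell\lesssim q^L\zeta$.

Put $\phi_x(\theta)=f(x-\gamma_j(\theta))\chi_D(\theta)$. The mean of $\chi$ is the average of $\chi(\theta+w)$ over $w\in[0,\ell]^n$, and therefore
\[
\beta\delta_j^{-1}T_jf(x)-T_j^Gf(x)\leq\ell^{-n}\int_{[0,\ell]^n}\|\phi_x(\cdot-w)-\phi_x\|_1\,dw.
\]
Because $f$ has total variation $\lesssim X$, the integral of the right side over $x\in\R^d$ is $\lesssim XX_0\ell\lesssim\eps$. This proves (iii).

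\subsection{Proof of Lemma \ref{select} for general $A$}

In general the surfaces have no common periodic structure. Instead we will choose the $H_j$ independently, and keep a pair $(y,p)$ if it is sent into $H_j$ at every scale of the block. The price is that $\beta$ must be as small as $\prod\delta_j$.

For $p\in p_j(D_j^*)$, let $g_j(p)=\gamma_j(p_j^{-1}(p))$ be the point with slope $p$, and let $\Delta_j(p)$ be the absolute value of the Jacobian of the first $n$ coordinates of $g_j$. Thus $\Delta_j\,dp\approx a_j\,d\lambda_j$. We must avoid the places where two of the surfaces look like translates of one another. So we form $D_j'$ by removing from $D_j$ those $\theta$ for which, for some $i<j$ in the same block, the point $p=p_j(\theta)$ lies in $p_i(D_i^*)$ and $\Delta_j(p)\leq2\Delta_i(p)$. Then by (\ref{growth}),
\[
|D_j\setminus D_j'|\lesssim a_j^{-1}\sum_{i<j}\int\Delta_i\,dp\lesssim\sum_{i<j}\frac{a_i}{a_j}\lesssim\frac1{C_1},
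\]
and we fix $C_1$ so that this measure is at most $c_0/10$.

Let $\zeta=X^{-C_2}$, where $C_2$ is a large constant. Partition $\R^d$ into \emph{cells}, the cubes of a uniformly translated grid of side $\zeta$. For $i\in J_b$, form $H_i$ by including each cell with probability $\delta_i$, all these choices being independent. This gives (ii).

Now let $Q\times\omega$ be a dyadic cube of side $1/X^+$, with center $(y_Q,p_\omega)$. Call $i\in J_b$ \emph{active} at $\omega$ if $\omega$ meets $p_i(D_i')$. For each $\omega$, toss one more independent coin, with probability of success $\beta/\prod_{i\text{ active}}\delta_i$; this is at most 1 by the choice of $\beta$. Put $Q\times\omega$ in $G$ if this coin succeeds and
\begin{equation}\label{keep}
y_Q+g_i(p_\omega)\in H_i\quad\text{for every $i$ active at }\omega.
\end{equation}
Each point then lies in $G$ with probability exactly $\beta$, which gives (i).

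To prove (iii), fix $j\in J_b$ and $x\in\R^d$. For $\theta\in D_j'$, let $Q\times\omega$ be the cube containing $(x-\gamma_j(\theta),p_j(\theta))$. Then $j$ is active at $\omega$, and for each active $i$,
\begin{equation}\label{shift}
y_Q+g_i(p_\omega)=x+(g_i-g_j)(p_j(\theta))+O(X_0/X^+).
\end{equation}
Except for a set of translations of the grid of probability $\lesssim\zeta$, the point $x$ is at distance more than $\zeta^2$ from the boundary of its cell. Fix such a translation. Then for every $\theta$, the condition in (\ref{keep}) with $i=j$ says exactly that $x\in H_j$. Let $\Xi(\theta)$ be the indicator of the event that the coin succeeds and the conditions with $i\neq j$ hold. We have $\E\,\Xi(\theta)=\beta/\delta_j$, and
\[
T_j^Gf(x)\geq S(x):=\int_{D_j'}f(x-\gamma_j(\theta))\,\Xi(\theta)\,d\theta\qquad\text{if }x\in H_j.
\]
The mean of $S(x)$ is $\beta\delta_j^{-1}T_j'f(x)$, and it remains to bound its variance.

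The variables $\Xi(\theta)$ and $\Xi(\tilde\theta)$ are independent unless they involve the same coin, or the same cell of the same $H_i$. For fixed $\theta$, the first happens on a set of $\tilde\theta$ of measure less than $\zeta$. In the second case some $i\neq j$ is active at both cubes, and by (\ref{shift}), $(g_i-g_j)(p_j(\tilde\theta))$ lies in a given ball of radius $C\zeta$.

If $i$ and $j$ are both active at a cube, then by (c) and the definition of $D'_{\max(i,j)}$, the cube contains a point at which one of $\Delta_i,\Delta_j$ is more than twice the other. At that point $|\Delta_i-\Delta_j|\gtrsim1/X_0$, and so the derivative of $g_i-g_j$ has norm at least $X_0^{-C}$. By our bounds on second derivatives, all such cubes can be covered by $X_0^C$ balls, on each of which some fixed partial derivative of some fixed component of $g_i-g_j$ has absolute value at least $X_0^{-C}$. Integrating in that variable first and using (c), we find that the second case occurs on a set of $\tilde\theta$ of measure $\lesssim X_0^C\zeta$.

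Since $f\leq X^d$, the variance of $S(x)$ is $\lesssim X^{2d}X_0^C\zeta$. Allowing for the exceptional translations, the integrand in (iii) has expectation $\lesssim X^C\zeta^{1/2}$ at each $x$, with $C$ independent of $C_2$. It vanishes outside a fixed set of measure $\lesssim X_0^d$. So (iii) holds when $C_2$ is large, and the proofs of Lemma \ref{select} and Theorem \ref{main} are complete.

\begin{remark}
Lemma \ref{select} could be carried out at a resolution which is only a power of $1/X$. The tower in (\ref{height}) comes from Lemma \ref{refine}, which spends a separate range of scales on each slab, and any improvement of the rate beyond a function of $\log^*$ by this method would have to avoid that.
\end{remark}

\end{document}
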